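\documentclass[reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Partitions Along Cubic Polynomials]{Partitions Along Cubic Polynomials: Congruences for 7, 11, and 13 from Rational Points on Genus 1 Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical congruences for the partition function $p(n)$ hold along arithmetic progressions, and they come from the action of Hecke operators. We show that $p(n)$ satisfies congruences of a second kind, which come from rational points. For each $\ell\in\{7,11,13\}$ we give an elliptic curve $E_{\ell}$ with the following property. If $24n-1$ is exactly divisible by an odd power of $\ell$, and the twist of $E_{\ell}$ by $1-24n$ has positive rank, then $p(n)$ contains a factor of $\ell$ beyond those supplied by Ramanujan's congruence families. This gives congruences along cubic polynomials, including infinite families by powers of 7 and 11. For example,
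\begin{align*}
p\left(3796416k^3+461370k^2+18421k+240\right)\equiv 0\pmod{13}
\end{align*}
for all $k\ge 0$. We prove that this is not a consequence of any finite set of congruences along progressions. Modulo 49 we also prove a converse: if $24n-1$ is a squarefree multiple of 7, then 49 divides $p(n)$ if and only if the 7-Selmer group of the twist is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The model for every partition congruence is the following result. It was conjectured by Ramanujan, in a slightly too strong form, and proved by Watson \cite{Watson} and Atkin \cite{Atkin}.

\begin{theorem}\label{RWA}
Let $\ell\in\{5,7,11\}$ and $24n\equiv 1\pmod{\ell^{\alpha}}$ with $\alpha\ge 1$. Then $p(n)\equiv 0\pmod{\ell^{\beta}}$, where $\beta=\alpha$ for $\ell=5,11$ and $\beta=\lfloor\alpha/2\rfloor+1$ for $\ell=7$.
\end{theorem}

Many analogues are now known. Banerjee and Smoot \cite{BS} prove one for the 2-elongated plane partition function $d_2(n)$, which belongs to a class of functions $d_k(n)$ beginning with $d_0(n)=p(n)$. They raise the questions of why such families occur, and of what part is played by the genus of the associated modular curve. In their method, positive genus adds to the labor of a proof. We will see that it is also a source of new congruences, already for $p(n)$.

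Ahlgren and Boylan \cite{AB} showed that the case $\alpha=1$ of Theorem \ref{RWA} holds for no other prime. There are, however, congruences along thinner progressions, such as Atkin's \cite{Atkin2}
\begin{align*}
p\left(11^3\cdot 13\,k+237\right)\equiv 0\pmod{13}.
\end{align*}
Ono \cite{Ono} proved that progressions like this exist for every prime $\ell\ge 5$. Lovejoy and Ono \cite{LO} (for $\ell=5$) and Jameson \cite{Jameson} (for $\ell=7,11$) found subprogressions on which Theorem \ref{RWA} gains one more power of $\ell$. These constructions all use a Hecke operator at an auxiliary prime $Q$, and they produce arguments $n$ with $Q^2\mid 24n-1$. Ahlgren, Beckwith, and Raum \cite{ABR} give strong evidence that congruences modulo $\ell$ along simpler progressions do not exist, apart from Ramanujan's.

Our congruences do not live on progressions. Define
\begin{align*}
m_7(t)&:=(t+3)(3t+1)(8t+3), & \mathcal{T}_7&:=\{t\ge 0: t\equiv 10\bmod{42}\},\\
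m_{11}(t)&:=384t^3-140t^2+8t+1, & \mathcal{T}_{11}&:=\{t\ge 0: t\equiv 3\bmod{6}\},\\
m_{13}(t)&:=507(4t+1)^3-4(13t+4)^2, & \mathcal{T}_{13}&:=\{t\ge 0: t\equiv 0\bmod{6}\}.
\end{align*}

\begin{theorem}\label{Cubic}
For every odd $\alpha\ge 1$ we have
\begin{align}
p\left(\frac{7^{\alpha}m_7(t)+1}{24}\right)&\equiv 0\pmod{7^{(\alpha+3)/2}} &&\text{for all } t\in\mathcal{T}_7,\label{c7}\\
p\left(\frac{11^{\alpha}m_{11}(t)+1}{24}\right)&\equiv 0\pmod{11^{\alpha+1}} &&\text{for all } t\in\mathcal{T}_{11},\label{c11}\\
p\left(\frac{13^{\alpha}m_{13}(t)+1}{24}\right)&\equiv 0\pmod{13} &&\text{for all } t\in\mathcal{T}_{13}.\label{c13}
\end{align}
\end{theorem}

The congruence in the abstract is (\ref{c13}) with $\alpha=1$ and $t=6k$. The first cases of the three families are $49\mid p(9756)$, $121\mid p(4186)$, and
\begin{align*}
p(240)=105882246722733=13\cdot 8144788209441.
\end{align*}

One can always manufacture a polynomial congruence by substituting a polynomial into a linear one. The next theorem shows that ours do not arise in this way. To our knowledge, they are the first congruences for $p(n)$ along polynomials for which this is true.

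\begin{theorem}\label{Nonlinear}
Let $(\ell,M)$ be $(7,49)$, $(11,121)$, or $(13,13)$, and put $n(t):=(\ell m_{\ell}(t)+1)/24$.
\begin{enumerate}
\item Take any finite set of arithmetic progressions on which $p(n)$ vanishes identically modulo $M$. For a positive proportion of $t\in\mathcal{T}_{\ell}$, the integer $n(t)$ lies in none of them.
\item For a positive proportion of $t\in\mathcal{T}_{\ell}$, the integer $24n(t)-1$ is squarefree.
\end{enumerate}
\end{theorem}

\subsection{Three Elliptic Curves}

The reason for Theorem \ref{Cubic} lies in the curves
\begin{align*}
E_7&:\ -7y^2=x(x+1)(x+64),\\
E_{11}&:\ -11y^2=4x^3+x^2-54x+81,\\
E_{13}&:\ y^2=4x^3+13(x-9)^2.
\end{align*}
The conductor of $E_{\ell}$ is $6\ell^2$. We write $E^{(d)}$ for the quadratic twist of $E$ by $d$, obtained here by multiplying the left-hand side by $d$. Our main theorem is the following.

\begin{theorem}\label{Main}
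Let $\ell\in\{7,11,13\}$, let $\alpha\ge 1$ be odd, and let $24n\equiv 1\pmod{\ell^{\alpha}}$ with $n\ge 1$. Take $\beta$ as in Theorem \ref{RWA} for $\ell=7,11$, and $\beta=0$ for $\ell=13$. If $L\big(E_{\ell}^{(1-24n)},1\big)=0$, then
\begin{align*}
p(n)\equiv 0\pmod{\ell^{\beta+1}}.
\end{align*}
In particular, this holds whenever $E_{\ell}^{(1-24n)}$ has a rational point of infinite order.
\end{theorem}

For $\ell=7$ we can say exactly when Ramanujan's congruence gains a power.

\begin{theorem}\label{Converse}
Suppose that $n\ge 1$ and that $24n-1$ is a squarefree multiple of $7$. Then $49\mid p(n)$ if and only if the $7$-Selmer group of $E_7^{(1-24n)}$ over $\Q$ is nonzero.
\end{theorem}

The closest earlier work is that of Guo and Ono \cite{GO} and of Jameson \cite{Jameson}. Guo and Ono related $p(n)$ modulo $\ell$, for $13\le\ell\le 31$, to central $L$-values of newforms of weight $\ell-3$. Jameson used two elliptic curves to find her subprogressions, so the observation that elliptic curves are attached to the families for 7 and 11 is hers. A different link, through curves with complex multiplication, is developed in \cite{Ono2}.

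Our new step is to move the partition generating functions themselves into weight $3/2$, where a rational point forces a coefficient to vanish. That last implication is the one used by Tunnell \cite{Tunnell} for congruent numbers. Trading weight for level modulo $\ell$ is an idea of Serre. Twisting a curve by the values of its own cubic is a standard way to produce points; see \cite{GM}.

\subsection{Outline}

In Section \ref{setup} we state the results on half-integral weight that we need, and reduce each congruence family to a single power series modulo $\ell$. In Section \ref{weight} we match this series with an eigenform of weight $3/2$. In Section \ref{lift} we identify the Shimura lift of that form with $E_{\ell}$, and prove Theorems \ref{Main} and \ref{Converse}. Theorems \ref{Cubic} and \ref{Nonlinear} are proved in Section \ref{points}. The limits of the method are discussed in Section \ref{further}.

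We quote the standard tables \cite{Cremona}, \cite{LMFDB} for three newforms of small level, for the seven isogeny classes in Table \ref{curves}, and for one $L$-value. Given a few values of $p(n)$, the remaining calculations can be done by hand.

\section{Setup}\label{setup}

\subsection{Forms of Weight $3/2$}

Let $q=e^{2\pi i\tau}$, let $\eta$ be Dedekind's function with multiplier $\nu$, and let $\Delta=\eta^{24}$. We write $\theta=q\frac{d}{dq}$, and $\chi_d$ for the character of $\Q(\sqrt d)$. The letter $Q$ always denotes a prime.

Let $N$ and $r$ be prime to 6, and let $\psi$ be a character modulo $N$. We denote by $S_{3/2}(N,\psi\nu^r)$ the space of cusp forms of weight $3/2$ on $\Gamma_0(N)$ with multiplier $\psi\nu^r$. The following facts are in \cite[Section 3]{AAD}. A form in this space has an expansion
\begin{align*}
g=\sum_{m\equiv r\bmod{24}}c(m)q^{m/24},
\end{align*}
and $g(24\tau)$ is a cusp form in Shimura's sense, of level $576N$ and character
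\begin{align}
\chi=\psi\,\chi_{-1}^{(r+1)/2}\chi_3.\label{chi}
\end{align}
For $Q\nmid 6N$ the Hecke operator $T_{Q^2}$ preserves the space, and it replaces $c(m)$ by
\begin{align}
c(Q^2m)+\leg{-1}{Q}^{(r-1)/2}\leg{12m}{Q}\psi(Q)c(m)+\psi(Q)^2Q\,c(m/Q^2).\label{hecke}
\end{align}
For a prime $\ell\ge5$, the function $\eta(\ell\tau)$ has multiplier $\leg{\cdot}{\ell}\nu^{\ell}$ on $\Gamma_0(\ell)$.

\begin{definition}
A nonzero $g\in S_{3/2}(N,\psi\nu^r)$ is a \textit{proper eigenform} if $T_{Q^2}g=\lambda_Qg$ for all $Q\nmid 6N$, and $g(24\tau)$ is orthogonal to the unary theta series of level $576N$ and character $\chi$.
\end{definition}

We need the Shimura correspondence in the precise form given by Ahlgren, Andersen, and Dicks.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3.1]{AAD}}]\label{AADthm}
If $g$ is a proper eigenform, then there is a newform $\sum b_nq^n$ of weight $2$ and character $\psi^2$, whose level is a multiple of $6$ and a divisor of $6N$, with
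\begin{align*}
b_2=\psi(2)\leg{8}{r},\qquad b_3=\psi(3)\leg{12}{r},\qquad b_Q=\chi_3(Q)\lambda_Q\quad(Q\nmid 6N).
\end{align*}
\end{theorem}

Let $\phi$ be the twist of this newform by $\chi_3$, so that $\phi$ has eigenvalues $\lambda_Q$. Its level is divisible by 16, so Waldspurger's hypothesis at the prime 2 holds. For squarefree $s\ge 1$ put
\begin{align*}
\Lambda(s):=L\left(\phi\otimes\chi^{-1}\chi_{-s},1\right).
\end{align*}

\begin{theorem}[{\cite[Th\'eor\`eme 1 and Corollaire 2]{Wald}}]\label{Waldthm}
Let $g$ be a proper eigenform.
\begin{enumerate}
\item If $\Lambda(s)=0$, then $c(sk^2)=0$ for all $k\ge 1$.
\item If $s_1/s_2$ is a square in $\Q_Q$ for every $Q\mid 6N$, then
\begin{align*}
c(s_1)^2\Lambda(s_2)\chi(s_2/s_1)\sqrt{s_2}=c(s_2)^2\Lambda(s_1)\sqrt{s_1}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Reducing $L_{\alpha}$}

From now on $\ell\in\{7,11,13\}$ and $r:=24-\ell$. For odd $\alpha$, the usual generating functions for Theorem \ref{RWA} are
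\begin{align*}
L_{\alpha}:=\eta(\ell\tau)\sum_{m\equiv r\bmod{24}}p\left(\frac{\ell^{\alpha}m+1}{24}\right)q^{m/24}\in q\Z[[q]].
\end{align*}
The proofs of Theorem \ref{RWA} for $\ell=7$ in \cite{Watson}, \cite{Garvan} and for $\ell=11$ in \cite{Atkin} expand $L_{\alpha}$ in a fixed integral basis. They show that the first coordinate is divisible by $\ell^{\beta}$, and all the others by $\ell^{\beta+1}$. We record this as follows.

\begin{lemma}[Watson, Atkin]\label{allalpha}
Let $\ell\in\{7,11\}$ and let $\alpha$ be odd. There is an integer $k_{\alpha}$ such that
\begin{align*}
\ell^{-\beta}L_{\alpha}\equiv k_{\alpha}\,\ell^{-1}L_1\pmod{\ell}.
\end{align*}
\end{lemma}

It therefore suffices to study $L_1$. We normalize it by setting
\begin{align*}
h(m):=p\left(\frac{\ell m+1}{24}\right)\Big/\,p\left(\frac{\ell r+1}{24}\right),\qquad H:=\sum_{m\equiv r\bmod{24}}h(m)q^{m/24}.
\end{align*}
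The denominator is $7,11,11$ for $\ell=7,11,13$ respectively, so every $h(m)$ is $\ell$-integral. The next lemma is classical.

\begin{lemma}\label{L1}
Modulo $\ell$ we have
\begin{align*}
\eta(\ell\tau)H\equiv\begin{cases}\sum_{n\ge 1}n\,\sigma_{\ell-4}(n)q^n, & \ell=7,11,\\ \Delta, & \ell=13.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
For $\ell=13$ this is the congruence $H\equiv\eta^{11}\pmod{13}$; see \cite[Section 4]{Ono}.

For $\ell=7,11$ the series on the right is a unit multiple of $\theta$ applied to the normalized Eisenstein series of weight $\ell-3$. It is therefore congruent to a level 1 cusp form of weight $2\ell-2$ \cite{SD}. For $\ell=7$ this form is $\Delta$, and Ramanujan's identity gives
\begin{align*}
\eta(7\tau)H=\frac{\eta(7\tau)^4}{\eta(\tau)^4}+7\,\frac{\eta(7\tau)^8}{\eta(\tau)^8}\equiv\Delta\pmod 7.
\end{align*}

For $\ell=11$ we have $\Delta^5\equiv\eta(11\tau)^{11}/\eta(\tau)\pmod{121}$, and hence $\Delta^5|T_{11}\equiv 11\,\eta^{11}H\pmod{121}$. Thus $\eta(11\tau)H$ is congruent modulo 11 to a level 1 cusp form of weight 60. The same is true of the series on the right, because the normalized Eisenstein series of weight 10 is congruent to 1. Such a form is determined modulo 11 by its first five coefficients. Since
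\begin{align*}
p(6),\,p(17),\,p(28),\,p(39),\,p(50)=11,\ 297,\ 3718,\ 31185,\ 204226,
\end{align*}
these coefficients are $1,5,8,8,9$ on both sides.
\end{proof}

\section{Descent to Weight $3/2$}\label{weight}

\subsection{Holomorphic Differentials}

This is the step that needs positive genus. We use the following newforms of weight 2. In each case $N$ denotes the level and $\varepsilon$ the character.
\begin{itemize}
\item $f_7=q+q^2-q^4+\cdots$ spans $S_2(\Gamma_0(49))$. Here $N=49$ and $\varepsilon=1$.
\item $f_{11}=q-q^2+2q^3+\cdots$ is attached to the curve $y^2+xy+y=x^3+x^2-30x-76$, with $j=-11\cdot 131^3$. Here $N=121$ and $\varepsilon=1$.
\item $f_{13}=q-(1+\zeta)q^2+\cdots$ spans $S_2(\Gamma_0(13),\varepsilon)$. Here $N=13$ and $\varepsilon(2)=\zeta:=e^{\pi i/3}$.
\end{itemize}
The element $\varpi:=4-3\zeta$ has norm 13, so that $\Z[\zeta]/(\varpi)=\F_{13}$. Define
\begin{align*}
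g_{\ell}:=\frac{f_{\ell}(\tau)}{\eta(\ell\tau)}=\sum_{m\equiv r\bmod{24}}c(m)q^{m/24},\qquad \psi:=\varepsilon\leg{\cdot}{\ell}.
\end{align*}
We have $c(r)=1$. The coefficients $c(m)$ lie in $\Z$ for $\ell=7,11$, and in $\Z[\zeta]$ for $\ell=13$.

\begin{lemma}\label{match}
For all $m$ we have
\begin{align*}
24\,c(m)\equiv m\,h(m)\pmod{\ell}\quad(\ell=7,11),\qquad\qquad c(m)\equiv h(m)\pmod{\varpi}\quad(\ell=13).
\end{align*}
In every case, $c(m)=0$ implies $h(m)\equiv 0\pmod{\ell}$.
\end{lemma}

\begin{proof}
Let $\ell\in\{7,11\}$. The elliptic curve attached to $f_{\ell}$ has a rational $\ell$-isogeny and good reduction away from $\ell$. The character of the isogeny is then a power of the cyclotomic character modulo $\ell$. Hence there is an integer $k$ such that the $Q$-th coefficient of $f_{\ell}$ is congruent to $Q^k+Q^{1-k}$ for all $Q\ne\ell$.

A single primitive root $Q$ determines the pair $\{k,1-k\}$ modulo $\ell-1$. We have $3^2+3^{-1}\equiv 0\pmod 7$ and $2^2+2^{-1}\equiv-1\pmod{11}$, so we may take $k=2$. The $\ell$-th coefficient of $f_{\ell}$ is 0. Comparing Euler factors and using Lemma \ref{L1}, we get
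\begin{align*}
f_{\ell}\equiv\sum_{n\ge1}n^2\sigma_{\ell-4}(n)q^n\equiv\theta\big(\eta(\ell\tau)H\big)\equiv\eta(\ell\tau)\,\theta H\pmod{\ell}.
\end{align*}
This is the first congruence. It gives the last assertion when $\ell\nmid m$. When $\ell\mid m$, we have $h(m)\equiv 0\pmod\ell$ by Theorem \ref{RWA} with $\alpha=2$.

Let $\ell=13$. Both $f_{13}^3$ and $\eta(\tau)^7\eta(13\tau)^5$ have weight 6 and character $\leg{\cdot}{13}$ on $\Gamma_0(13)$. The first vanishes to order at least 3 at each cusp. The second has order 3 at $[\infty]$, order 4 at $[0]$, and no other zeros. Their quotient thus has at most a simple pole at $[0]$, and no other pole. It is therefore linear in the Hauptmodul $\eta(13\tau)^2/\eta(\tau)^2$. Comparing two coefficients gives
\begin{align*}
f_{13}^3=\eta(\tau)^7\eta(13\tau)^5+\varpi\,\eta(\tau)^5\eta(13\tau)^7\equiv\Delta^3\pmod{\varpi}.
\end{align*}
Cube roots are unique in $1+q\F_{13}[[q]]$, so $f_{13}\equiv\Delta\pmod{\varpi}$. Lemma \ref{L1} finishes the proof.
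\end{proof}

\subsection{Hecke Stability}

Division by $\eta(\ell\tau)$ does not commute with the Hecke operators. Nevertheless, our three quotients are eigenforms.

\begin{theorem}\label{proper}
The function $g_{\ell}$ is a proper eigenform in $S_{3/2}(N,\psi\nu^r)$.
\end{theorem}

\begin{proof}
The multiplier of $g_{\ell}$ is $\psi\nu^{-\ell}=\psi\nu^r$. For any $F\in S_2(\Gamma(\ell))$, each translate of $F$ under $\mathrm{SL}_2(\Z)$ is $O(q^{1/\ell})$. Since $1/\ell>1/24$, the quotient $F/\eta$ is a cusp form. Taking $F=f_{\ell}(\tau/\ell)$, we see that $g_{\ell}\in S_{3/2}(N,\psi\nu^r)$.

A unary theta series of level $576N$ is supported on exponents $ak^2$ with $a\mid 144N$. Those exponents which are prime to 6 are congruent to $1$ or $\ell$ modulo 24, and never to $r$. The Petersson product is invariant under $\tau\mapsto\tau+1/24$, so $g_{\ell}(24\tau)$ is orthogonal to every such series.

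Multiplication by $\eta(\ell\tau)$ embeds $S_{3/2}(N,\psi\nu^r)$ in $S_2(\Gamma_0(N),\varepsilon)$. For $\ell=7,13$ the latter space has dimension 1, so $g_{\ell}$ is an eigenform.

Now let $\ell=11$, and put $V:=\{F/\eta:F\in S_2(\Gamma(11))\}$. By the first paragraph, $V$ is the full space of cusp forms of weight $3/2$ on $\Gamma(11)$ with multiplier $\nu^{-1}$. Regard these as automorphic forms on the metaplectic group, as in \cite{Wald}. The multiplier $\nu$ involves only the primes 2 and 3. Hence $V$ is cut out by conditions at $2,3,11$, together with invariance under $\mathrm{SL}_2(\Z_Q)$ for $Q\nmid 66$. The double cover of $\mathrm{SL}_2(\Z)$ acts on $V$ through its components at $2,3,11$. It follows that the Hecke operator at any $Q\nmid 66$ preserves $V$ and commutes with this action.

As a representation, $V\cong S_2(\Gamma(11))\otimes\nu^{-1}$. By a result of Hecke (see \cite{Ligozat}), $S_2(\Gamma(11))$ is the sum of three irreducible representations of $\mathrm{SL}_2(\F_{11})$, of dimensions 5, 10, and 11. By Schur's lemma, each Hecke operator is a scalar on each of the three corresponding summands of $V$.

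The translates of $f_{11}(\tau/11)$ under $\mathrm{SL}_2(\Z)$ span a space of dimension at most 12. Indeed, $f_{11}$ is a newform, and an irreducible smooth representation of $\mathrm{GL}_2(\Q_{11})$ has at most 12 independent vectors fixed by the principal congruence subgroup of level 11. Any two of the summands have total dimension at least 15. Therefore $g_{11}(\tau/11)$ lies in a single summand, and it is an eigenvector at every $Q\nmid 66$. On a form with a character, the adelic operator agrees with $T_{Q^2}$ up to a nonzero constant. Thus $g_{11}$ is an eigenform.
\end{proof}

\section{Central Values}\label{lift}

\subsection{Proof of Theorem \ref{Main} (I): Identifying the Curve}

For an elliptic curve $E$, let $a_n(E)$ denote the coefficients of $L(E,s)$. Let $\lambda_Q$ be the eigenvalues of $g_{\ell}$.

\begin{lemma}\label{identify}
For all $Q\nmid 6\ell$ we have $\lambda_Q=\varepsilon(Q)\chi_3(Q)\,a_Q(E_{\ell})$.
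\end{lemma}

\begin{proof}
We apply Theorem \ref{AADthm}. Since $r\equiv-\ell\pmod{24}$, we have $\leg{8}{r}=\leg{2}{\ell}$ and $\leg{12}{r}=\leg{3}{\ell}$. The resulting newform thus has character $\varepsilon^2$, with $b_2=\varepsilon(2)$ and $b_3=\varepsilon(3)$. Twisting by $\bar\varepsilon$ gives a newform $\sum a_nq^n$ with trivial character and level dividing $6\ell^2$, for which
\begin{align*}
a_2=a_3=1,\qquad a_Q=\bar\varepsilon(Q)\chi_3(Q)\lambda_Q\quad(Q\nmid 6\ell).
\end{align*}
These numbers are real, because the character is trivial. They lie in $\Q(\zeta)$ by (\ref{hecke}). Hence they are rational, and the newform belongs to an elliptic curve $E/\Q$. The conductor of $E$ divides $6\ell^2$, and $E$ has split multiplicative reduction at 2 and 3.

Table \ref{curves} lists all such isogeny classes \cite{Cremona}, \cite{LMFDB}. Reducing our equations modulo 2, 3, and 5 (on minimal models) shows that $E_{\ell}$ is the first class in its row.

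\begin{table}[hbt!]
\begin{center}
\begin{tabular}{r|lll}
$\ell$ & \multicolumn{3}{l}{(conductor, $a_5$)}\\
\hline
$7$ & $(294,\,2)$ & $(294,\,-1)$ & \\
$11$ & $(726,\,-1)$ & $(726,\,0)$ & $(66,\,-4)$\\
$13$ & $(1014,\,-3)$ & $(1014,\,2)$ &
\end{tabular}
\vspace{0.2cm}
\caption{Isogeny classes of conductor dividing $6\ell^2$ with $a_2=a_3=1$}\label{curves}
\end{center}
\end{table}

The values of $a_5$ in each row are distinct modulo $\ell$, so it is enough to compute $a_5(E)$ modulo $\ell$. By (\ref{hecke}) with $m=r$,
\begin{align*}
a_5(E)=-\bar\varepsilon(5)\left(c(25r)+\leg{12r}{5}\psi(5)\right).
\end{align*}
We evaluate $c(25r)$ by Lemma \ref{match}, using $p(124)=2841940500$ and $p(149)=37027355200$.
\begin{enumerate}
\item For $\ell=7$ we have $c(425)\equiv 25\,p(124)/7\equiv-1$. Hence $a_5(E)\equiv-(-1-1)=2$.
\item For $\ell=11$ we have $c(325)\equiv 25\,p(149)/11\equiv 0$. Hence $a_5(E)\equiv-(0+1)=-1$.
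\item For $\ell=13$ we have $\varepsilon(5)=-1$, $\psi(5)=1$, and $c(275)\equiv p(149)/11\equiv-2$. Hence $a_5(E)\equiv-2-1=-3$.
\end{enumerate}
In each case $E$ is isogenous to $E_{\ell}$.
\end{proof}

\subsection{Proof of Theorem \ref{Main} (II): The Vanishing Coefficient}

For each of our three primes, quadratic reciprocity turns (\ref{chi}) into $\chi=\varepsilon\chi_3\chi_{\ell}$. By Lemma \ref{identify}, the eigenvalues of $\phi\otimes\chi^{-1}\chi_{-s}$ are $\chi_{-\ell s}(Q)a_Q(E_{\ell})$. That is,
\begin{align}
\Lambda(s)=L\big(E_{\ell}^{(-\ell s)},1\big).\label{Lambda}
\end{align}

Let $n$ be as in Theorem \ref{Main}. If $\ell=13$ we may assume that $\alpha=1$. Write $24n-1=\ell^{\alpha}m$ and $m=sk^2$, with $s$ squarefree. Because $\alpha$ is odd, we have $m\equiv r\pmod{24}$ and $E_{\ell}^{(1-24n)}\cong E_{\ell}^{(-\ell s)}$.

The hypothesis now says that $\Lambda(s)=0$. Then $c(m)=0$ by Theorem \ref{Waldthm}(1), and $h(m)\equiv 0\pmod{\ell}$ by Lemma \ref{match}. For $\ell=13$ this is the desired congruence. For $\ell=7,11$ we divide the congruence of Lemma \ref{allalpha} by $\eta(\ell\tau)$ to get
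\begin{align*}
\ell^{-\beta}p(n)\equiv k_{\alpha}h(m)\equiv 0\pmod{\ell}.
\end{align*}

Finally, if $E/\Q$ is an elliptic curve with $L(E,1)\neq 0$, then $E(\Q)$ is finite, by the theorem of Kolyvagin \cite{Kolyvagin} (see also \cite{Kato}). This gives the last sentence of the theorem.\qed

\subsection{Proof of Theorem \ref{Converse}}

We use the following case of a theorem of Skinner. Here $\Omega_E$ is the real period of $E$, and $\mathrm{Sha}(E)$ is its Tate--Shafarevich group.

\begin{theorem}[{\cite[Theorem C]{Skinner}}]\label{Skthm}
Let $E/\Q$ have multiplicative reduction at $7$. Suppose that $E[7]$ is irreducible, and that it is ramified at some other prime of multiplicative reduction. If $L(E,1)\ne0$, then $L(E,1)/\Omega_E$ has the same $7$-adic valuation as the product of $\#\mathrm{Sha}(E)$ and the Tamagawa numbers of $E$. If $L(E,1)=0$, then the $7^{\infty}$-Selmer group of $E$ is infinite.
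\end{theorem}

Write $24n-1=7m$. Then $m$ is squarefree, prime to 7, and congruent to 17 modulo 24. Let
\begin{align*}
A:\ y^2+xy+y=x^3+x^2-4x+5.
\end{align*}
This curve has conductor 42, discriminant $-2^8\cdot3^2\cdot7$, and root number $+1$. It is 2-isogenous to $y^2=x(x+1)(x+64)$. Hence $E_7^{(1-24n)}$ and $A^{(m)}$ have the same $L$-function and the same 7-Selmer group.

The curve $A^{(m)}$ has multiplicative reduction at 2, 3, and 7, and its Tamagawa numbers are prime to 7. Its 7-torsion is ramified at 2, since $7\nmid 8$. Its 7-torsion is also irreducible, since Frobenius at 5 acts on $A[7]$ with the irreducible characteristic polynomial $X^2+2X+5$. In particular $A^{(m)}(\Q)[7]=0$. Put
\begin{align*}
\mathcal{L}(m):=\frac{L(A^{(m)},1)}{\Omega_{A^{(m)}}}=\frac{\sqrt m\,L(A^{(m)},1)}{\Omega_A}\in\Q.
\end{align*}
By Theorem \ref{Skthm} and Kolyvagin's theorem, the 7-Selmer group of $A^{(m)}$ is nonzero if and only if $\mathcal{L}(m)\equiv0\pmod 7$. By Lemma \ref{match}, we have $49\mid p(n)$ if and only if $7\mid c(m)$. It therefore suffices to prove that
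\begin{align}
\mathcal{L}(m)=8\,c(m)^2.\label{exact}
\end{align}

Suppose that $\leg{m}{7}=1$. The root number of $A^{(m)}$ is $\chi_m(-42)=-1$, so $\mathcal{L}(m)=0$. The form $f_7$ has complex multiplication by $\Q(\sqrt{-7})$, and is supported on exponents $k$ which are squares modulo 7. The index $m$ can occur in $g_7$ only if $m\equiv 24k\pmod 7$ for such a $k$. As 24 is a nonresidue, $c(m)=0$.

Suppose that $\leg{m}{7}=-1$. Then $m/17$ is a square in $\Q_2$, $\Q_3$, and $\Q_7$, and $\chi(m/17)=1$. Since $c(17)=1$, Theorem \ref{Waldthm}(2) and (\ref{Lambda}) give $\mathcal{L}(m)=c(m)^2\mathcal{L}(17)$. The curve $A^{(17)}$ has conductor 12138. Its central value is $6.74\ldots$, its real period is $0.842\ldots$, and their quotient is $\mathcal{L}(17)=8$ \cite{Cremona}. This proves (\ref{exact}).\qed

The first case recovers Watson's congruences $p(49k+j)\equiv0\pmod{49}$ for $j=19,33,40$, and attributes them to the root number. The arguments in (\ref{c7}) with $\alpha=1$ are all congruent to 5 modulo 49, so they avoid these three progressions.

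\section{Points on the Twists}\label{points}

\subsection{Proof of Theorem \ref{Cubic}}

Let $t\in\mathcal{T}_{\ell}$. A direct check shows that $m_{\ell}(t)>\ell$ and $m_{\ell}(t)\equiv r\pmod{24}$. Hence $n=(\ell^{\alpha}m_{\ell}(t)+1)/24$ is a positive integer. We have the identities
\begin{align*}
x(x+1)(x+64)&=24^2\,m_7(t) &&\text{for } x=24t+8,\\
4x^3+x^2-54x+81&=12^2\,m_{11}(t) &&\text{for } x=24t-3,\\
4x^3+13(x-9)^2&=-13\cdot6^2\,m_{13}(t) &&\text{for } x=-39(4t+1).
\end{align*}
In each case we obtain a rational point on the twist of $E_{\ell}$ by $d:=-\ell m_{\ell}(t)$, and this twist is isomorphic to $E_{\ell}^{(1-24n)}$. By Theorem \ref{Main}, it remains to show that the point has infinite order.

We claim that $m_{\ell}(t)$ has a prime factor $Q\nmid 6\ell$. This is clear for $\ell=7,13$, since $m_7(t)\equiv3\pmod 7$ and $m_{13}(t)\equiv1\pmod{13}$. For $\ell=11$, the expansion
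\begin{align*}
m_{11}(u+1)=384u^3+11\left(92u^2+80u+23\right)
\end{align*}
shows that $121\nmid m_{11}(t)$, and the claim follows.

View our point as $P=(x,y)\in E_{\ell}(\Q(\sqrt d))$, and choose a prime of $\Q(\sqrt d)$ above $Q$. Our equation for $E_{\ell}$ has good reduction there, and $y$ is nonzero with positive valuation. Thus $2P$ is a nonzero point in the kernel of reduction. This kernel is torsion-free, because the ramification index is at most $2<Q-1$ \cite[IV.6.1 and VII.3.1]{Silverman}. So $P$ has infinite order.\qed

\subsection{Proof of Theorem \ref{Nonlinear}}

We use Radu's theorem that congruences along progressions spread over square classes.

\begin{theorem}[{\cite[Theorem 5.4]{Radu}}]\label{Raduthm}
Suppose that $p(n)\equiv0\pmod M$ for all $n\equiv B\pmod{C}$. If $24B'-1\equiv a^2(24B-1)\pmod{24C}$ for some $a$ prime to $6C$, then $p(n)\equiv0\pmod M$ for all $n\equiv B'\pmod C$.
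\end{theorem}

Put $\mu=41,\,133,\,107$ for $\ell=7,\,11,\,13$ respectively, and let $n_0:=(\ell\mu+1)/24$. The values of $p(n_0)$ are
\begin{align*}
p(12)=77,\qquad p(61)=1121505,\qquad p(58)=715220,
\end{align*}
and in each case $M\nmid p(n_0)$.

We claim that for every prime $Q$ there is a $t$ in the $Q$-adic closure of $\mathcal{T}_{\ell}$ for which $m_{\ell}(t)/\mu$ is the square of a $Q$-adic unit. For $Q\nmid6\ell$ this closure is $\Z_Q$, and the identities above show that $m_{\ell}$ is a separable cubic modulo $Q$.
\begin{enumerate}
\item Let $Q=2$ or $3$. Any $t\in\mathcal{T}_{\ell}$ works, since $m_{\ell}(t)\equiv\mu\pmod{24}$.
\item Let $Q=\ell$. Any $t\in\mathcal{T}_{\ell}$ works for $\ell=7,13$, since $3/41$ is a square modulo 7 and $107$ is a square modulo 13. For $\ell=11$ take $11\mid t$, so that $m_{11}(t)\equiv1\equiv133\pmod{11}$.
\item Let $Q\mid\mu$. The cubic $m_7$ splits over $\Q$. The discriminants of $m_{11}$ and $m_{13}$ are negatives of squares, so they are nonresidues modulo $7,19$ and modulo $107$ respectively. In each case $m_{\ell}$ has a simple root modulo $Q$. By Hensel's lemma, $m_{\ell}(t)=\mu$ is soluble in $\Z_Q$.
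\item Let $Q\nmid6\ell\mu$ and $Q\ge11$. By Hasse's bound, the curve $\mu y^2=m_{\ell}(t)$ has more than four points over $\F_Q$. So it has an affine point with $y\ne0$.
\item Let $Q\nmid6\ell\mu$ and $Q\in\{5,7\}$. We may use $m_7(0)=9$, $m_{11}(1)=253$, and $m_{13}(0)=443$.
\end{enumerate}

Now take finitely many progressions as in part (1), and let $C$ be a common multiple of their moduli. The condition in the claim is open. By the Chinese remainder theorem, it holds at all $Q\mid 6C$ simultaneously for every $t$ in some progression inside $\mathcal{T}_{\ell}$. For each such $t$ there is an $a$ prime to $6C$ with
\begin{align*}
24n_0-1\equiv a^2\left(24n(t)-1\right)\pmod{24C}.
\end{align*}
If $n(t)$ belonged to one of the given progressions, Theorem \ref{Raduthm} would give $M\mid p(n_0)$. This proves part (1).

For part (2), restrict to $t=42k+10$, $t=66k+3$, and $t=6k$ respectively, so that $\ell\nmid m_{\ell}(t)$. We obtain three separable cubics in $k$. Their values at $k=0$ are $13\cdot31\cdot83$, $9133$, and $443$, which are squarefree. So none of them has a fixed square divisor. Such a cubic takes squarefree values with positive density, by Hooley's theorem \cite{Hooley} in the irreducible case and by the elementary sieve otherwise.\qed

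\section{Further Work}\label{further}

\subsection{The Remaining Cases of Ramanujan's Families}

We prove nothing for $\ell=5$. Our construction starts from a holomorphic differential on $\mathrm{X}(\ell)$, and $\mathrm{X}(5)$ has genus 0.

The restriction to odd $\alpha$ in Theorem \ref{Main} cannot simply be dropped. For $n=47$ we have $24n-1=7^2\cdot23$, and $E_7^{(-23)}$ has root number $-1$, but $7^3\nmid p(47)=124754$. It is natural to ask whether the even cases are governed by the reductions of Heegner points, rather than by central values.

\subsection{Larger Primes and Other Partition Functions}

For $\ell\ge17$ we expect abelian varieties of higher dimension to take the place of $E_{\ell}$. Points on their twists are much harder to construct, and we do not know whether Theorem \ref{Cubic} has an analogue for any such prime. We have also not proved analogues of Theorem \ref{Converse} for 11 and 13. There the twists have additive reduction at $\ell$, so Skinner's theorem does not apply.

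Finally, the method can be tried on any congruence family of half-integral weight, including the family for $d_2(n)$ in \cite{BS}. The leading term of such a family need not be a single eigenform. One would then need points on the twists of several curves at once.

\end{document}
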